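\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Uniqueness of conditionally specified distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We characterize the collections of marginal and conditional
  distributions that determine a positive joint distribution, a
  problem left open when Gelman and Speed withdrew their proposed
  solution in 1999.  First we show that conditionals arranged in a
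  loop determine further conditionals, and deduce a necessary and
  sufficient condition that holds on arbitrary state spaces.  Second
  we prove that this use of loops is complete: it yields a polynomial
  time algorithm that decides whether a collection determines any
  given margin or conditional on all state spaces, and supplies a
  counterexample when it does not.  Finally we show that such a target
  depends stably on the given distributions and, on finite tables, can
  be computed and sampled exactly from them.
\end{abstract}

\section{Introduction}

Multivariate distributions are often described by listing some of
their marginal and conditional distributions.  This is routine in
spatial statistics \citep{besag:74}, multiple imputation
\citep{buuren:07} and composite likelihood inference \citep{varin:11};
\citet{arnold:01} survey the subject.  Such a list is also what
remains after several studies of one population, if each records only
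some of the variables and selects its subjects according to some of
those recorded \citep[compare][]{bareinboim:14}.  In each case one
needs to know whether the list pins down the joint distribution and,
if not, which parts of it are fixed.

For positive densities two sufficient conditions are classical.  The
list may contain a factorization such as $p_1, p_{2|1}, p_{3|12}$, or
it may contain the distribution of each variable given all the others.
\citet{gelman:93} built a criterion from these two patterns and stated
that it was necessary and sufficient, but later withdrew the claim of
necessity \citep{gelman:99}.  The difficulty comes from lists such as
\begin{align}
p_{1|23}, \qquad p_{2|3}, \qquad p_{3|1}, \label{eqn:first}
\end{align}
which follow neither pattern and yet determine the joint distribution.
We know of no correct criterion in the literature.  The question is
harder still if the target is a margin or a conditional.  For example,
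\begin{align}
p_{1|23}, \qquad p_{2|13}, \qquad p_{4|1}, \qquad p_{3|4} \label{eqn:second}
\end{align}
do not fix the joint distribution of the four variables, but they turn
out to fix $p_{123}$, $p_{14}$ and $p_{34}$.

In this paper we solve both problems.  We start from an idea that
\citet{evans:15} used to prove that certain parameterizations are
smooth: conditionals arranged in a loop can be composed into a Markov
chain, whose stationary distribution is one of the missing margins.
We show that this argument, extended to overlapping sets and applied
repeatedly, finds everything that a list determines.  For the joint
distribution the answer is that the list suffices if and only if
\emph{every non-empty set of variables is involved in some member of
  the list, without lying entirely behind its conditioning bar}.  For
a general target the answer is given by a polynomial time algorithm.
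When the algorithm fails, its final state describes two positive
distributions that agree on the list and differ on the target.

Section \ref{sec:setup} formulates the problem and reviews what is
known.  Section \ref{sec:loops} treats loops and solves the problem of
Gelman and Speed.  Section \ref{sec:complete} gives the algorithm for
general targets and proves that it is complete, and Section
\ref{sec:recover} shows how a target is recovered.  We close in
Section \ref{sec:discuss} with some remaining questions.

\section{Collections of Conditional Distributions} \label{sec:setup}

Let $V$ be a finite set, and for $v \in V$ let $X_v$ take values in a
measurable space $\X_v$ with a $\sigma$-finite reference measure
$\mu_v$.  Passing to an equivalent measure changes no conditional
distribution, so we take $\mu_v$ to be a probability measure, and
write $\mu$ for the product.  We say that $X_v$ has \emph{at least $d$
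  levels} if $\X_v$ can be split into $d$ sets of positive measure;
every variable is assumed to have at least two.

Unless we say otherwise, $p$ and $q$ denote strictly positive densities
with respect to $\mu$, and identities hold almost everywhere.  The
marginal density of $X_S$ is $p_S$, with $p_\emptyset = 1$, and
$p_{A|B} = p_{A \cup B}/p_B$.  When all the spaces are finite we speak
of a \emph{finite table}, and use probabilities in place of densities.
In examples a string such as $23$ stands for the set $\{2,3\}$.

It is convenient to index a conditional by a pair $(M,B)$ with $B
\subseteq M \subseteq V$, where $M$ contains all the variables
involved and $B$ those that are conditioned upon.  Thus $p_{1|23}$ has
the pair $(123, 23)$, and the margin $p_M$ has the pair
$(M,\emptyset)$.

\begin{dfn}
  Two densities $p$ and $q$ \emph{agree on} $(M,B)$ if $p_{M|B} =
  q_{M|B}$.  A collection
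  \[
  \cP = \{(M_1,B_1), \ldots, (M_m,B_m)\}
  \]
  \emph{determines} the target $(M_0,B_0)$ on the given state spaces
  if any two densities that agree on every pair in $\cP$ also agree on
  $(M_0,B_0)$.
\end{dfn}

The problem of Gelman and Speed concerns the target $(V,\emptyset)$.
Note that the conditionals are assumed to come from some joint
distribution, and that the definition requires uniqueness whichever
distribution this is.

\begin{exm} \label{exm:generic}
  Let $X_1$ and $X_2$ be binary, and suppose that $p_{1|2}$ and $p_1$
  are given.  If the variables are dependent we can solve a linear
  equation for $p_2$, but if they are independent we learn nothing
  about it.  This collection therefore does not determine the joint
  distribution.
\end{exm}

\subsection{Existing Results}

That the full conditionals $p_{v|V \setminus v}$ determine $p$ is due
to \citet{brook:64} and \citet{besag:74}.  Nesting this fact inside a
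factorization gives the sufficient condition of \citet{gelman:93}.

Beyond this there are constructions for particular kinds of list.
\citet{forcina:12} gave an iteration for loops of conditionals on
finite tables.  \citet[Theorem 5.1]{evans:15} proved, by a Markov
chain argument, that $p_{A_2|A_1}, p_{A_3|A_2}, \ldots, p_{A_1|A_k}$
determine the margins $p_{A_j}$ when the sets $A_j$ are disjoint.
Related cycles of updates, in which the sets may overlap, appear in
partially collapsed Gibbs samplers \citep{vandyk:08} and in the
iterative conditional replacement of \citet{kuo:23}.  For general
targets, \citet{tikka:21} search through derivations built from the
rules of probability and of the do-calculus, with no guarantee of
completeness for arbitrary inputs.  All of these show that some target
is determined; what has been missing is a matching converse.

Two ideas from the study of implication problems will also be useful.
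\citet{sagiv:82} decided implication for a class of database
dependencies by following paths in a graph of sets, and
\citet{studeny:92} summed information measures around a ring of
conditional independences.  Neither argument makes use of positivity,
which changes the answer (see Proposition \ref{prop:zeros}).

\section{Loops of Conditionals} \label{sec:loops}

We begin with a small instance of the argument of \citet{evans:15}.

\begin{exm} \label{exm:ring}
  Suppose that $p_{2|1}$, $p_{3|2}$ and $p_{1|3}$ are known on a
  finite table.  Starting from a value $x_1$, draw $x_2$, then $x_3$,
  and then a new $x_1$.  This is a Markov chain with positive
  transition probabilities, and it leaves $p_1$ invariant.  Hence
  $p_1$ is its only stationary distribution, and we recover $p_1$,
  $p_{12}$, $p_{23}$ and $p_{13}$ in turn.
\end{exm}

To run such a chain we need only that each step supplies the variables
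on which the next one conditions.

\begin{dfn}
  Pairs $(M_1,C_1), \ldots, (M_k,C_k)$ form a \emph{loop} if $C_{j+1}
  \subseteq M_j$ for each $j$, where $C_{k+1} = C_1$.  The \emph{base}
  of the loop is $C = C_1 \cap \cdots \cap C_k$.
\end{dfn}

On a finite table, fix a value $x_C$.  A \emph{sweep} of the loop
starts from a value $x_{C_1}$ that extends $x_C$.  For $j = 1, \ldots,
k$ in turn it draws $x_{M_j \setminus C_j}$ from $p_{M_j|C_j}$, and
then discards everything except $x_{C_{j+1}}$.  It ends with a new
value of $x_{C_1}$, which again extends $x_C$.

\begin{prop} \label{prop:chain}
  The transition probabilities of a sweep are all positive, and its
  unique stationary distribution is $p_{C_1|C}(\cdot \,|\, x_C)$.
\end{prop}

\begin{proof}
  If $x_{C_j}$ has distribution $p_{C_j|C}$, then after step $j$ the
  value $x_{C_{j+1}}$ has distribution $p_{C_{j+1}|C}$.  So
  $p_{C_1|C}$ is stationary.

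  Now take any $y_V$ with $y_C = x_C$.  From any starting point there
  is a positive probability that every draw returns the corresponding
  entries of $y_V$.  A variable of $C_{j+1}$ that is not drawn at step
  $j$ belongs to $C_j$; working backwards from $C_{k+1} = C_1$, a
  variable of $C_1$ that is never drawn belongs to $C$.  The sweep
  therefore ends at $y_{C_1}$ with positive probability, and
  uniqueness follows.
\end{proof}

Since $p_{M_1|C} = p_{M_1|C_1} \, p_{C_1|C}$, the loop lets us replace
$C_1$ by the base.  To prove this on arbitrary spaces we follow two
distributions around the loop together.  Given $p$ and $q$, put
\[
r = \frac{p+q}{2}, \qquad g_S = \frac{q_S}{p_S + q_S},
\]
and let $\|\cdot\|$ be the norm of $L^2(r)$.

\begin{lem} \label{lem:agree}
  For $B \subseteq M$ we have
  \begin{align}
  g_M - g_B &= \frac{p_B \, q_B}{(p_M + q_M)(p_B + q_B)} \, (q_{M|B} - p_{M|B}),
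  \label{eqn:diff} \\
  \|g_M - g_B\|^2 &= \|g_M\|^2 - \|g_B\|^2. \label{eqn:pyth}
  \end{align}
  Moreover the following are equivalent: $p$ and $q$ agree on $(M,B)$;
  $g_M = g_B$; $g_M$ is a function of $x_B$; $q_M/p_M$ is a function
  of $x_B$.
\end{lem}

\begin{proof}
  Both sides of (\ref{eqn:diff}) equal $(q_M p_B - p_M q_B)/\{(p_M +
  q_M)(p_B + q_B)\}$.  As $g_M r_M = q_M/2$, integrating out $x_{M
    \setminus B}$ shows that $g_B = E_r(g_M \,|\, X_B)$.  This gives
  (\ref{eqn:pyth}), and shows that $g_M = g_B$ precisely when $g_M$ is
  a function of $x_B$.  The other equivalences follow from
  (\ref{eqn:diff}), and from the fact that $g_M$ is a one-to-one
  function of $q_M/p_M$.
\end{proof}

Write $\Pi_S$ for the operator that integrates out the variables in $V
\setminus S$ with respect to $\mu$.  It is an orthogonal projection of
$L^2(\mu)$, and $\Pi_S \Pi_T = \Pi_{S \cap T}$ by Fubini's theorem.

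\begin{thm} \label{thm:loop}
  On any state spaces, a loop $(M_1,C_1), \ldots, (M_k,C_k)$ with base
  $C$ determines $(M_j,C)$ for every $j$.
\end{thm}

\begin{proof}
  Both $C_j$ and $C_{j+1}$ are subsets of $M_j$, so summing
  (\ref{eqn:pyth}) around the loop gives
  \begin{align}
  \sum_{j=1}^k \|g_{M_j} - g_{C_{j+1}}\|^2 = \sum_{j=1}^k \|g_{M_j} - g_{C_j}\|^2.
  \label{eqn:around}
  \end{align}
  If $p$ and $q$ agree on each pair in the loop then the right-hand
  side is zero.  Hence all the $g_{M_j}$ and $g_{C_j}$ are equal to a
  single function $g$.  Because $r$ is positive these equalities hold
  $\mu$-almost everywhere, so $\Pi_{C_j} g = g$ for each $j$, and
  therefore
  \[
  \Pi_C \, g = \Pi_{C_1} \cdots \Pi_{C_k} \, g = g.
  \]
  Thus $g_{M_j}$ is a function of $x_C$, and Lemma \ref{lem:agree}
  applies.
\end{proof}

The chain rule is a case of Theorem \ref{thm:loop}, since $(M,B)$ and
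$(B,\emptyset)$ form a loop with empty base.  So is the result of
Brook and Besag, because the full conditionals form such a loop in any
order.

\subsection{Determining the Joint Distribution}

We say that a pair $(M,B)$ \emph{covers} the set $L$ if $L \subseteq
M$ and $L \nsubseteq B$.  On a finite table, these sets $L$ index the
log-linear interactions of $p_M$ that describe $p_{M|B}$
\citep[Section 3]{evans:15}.  The next result solves the problem of
Gelman and Speed.

\begin{thm} \label{thm:joint}
  For any choice of state spaces the following are equivalent:
  \begin{enumerate}
  \item[(i)] $\cP$ determines the joint distribution;
  \item[(ii)] every non-empty $L \subseteq V$ is covered by a pair in
    $\cP$;
  \item[(iii)] there are sets $V = L_0 \supset L_1 \supset \cdots
    \supset L_k = \emptyset$ and indices $i_1, \ldots, i_k$ such that
    $L_{j-1} \subseteq M_{i_j}$ and $L_j = L_{j-1} \cap B_{i_j}$ for
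    each $j$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Suppose that some $L \neq \emptyset$ is not covered.  For $v \in L$
  choose a non-zero function $f_v$ on $\X_v$ with $|f_v| \leq 1$ and
  mean zero under $\mu_v$, and set
  \[
  p = 1, \qquad q = 1 + \frac{1}{2} \prod_{v \in L} f_v(x_v).
  \]
  For each $i$, either $L \nsubseteq M_i$ and $q_{M_i} = 1$, or $L
  \subseteq B_i$ and $q_{M_i} = q$.  In both cases $q_{M_i}/p_{M_i}$
  is a function of $x_{B_i}$, so $p$ and $q$ agree on $\cP$.  Since $p
  \neq q$, this shows that (i) implies (ii).

  Given (ii), start from $L_0 = V$.  While $L_{j-1}$ is non-empty,
  choose a pair $(M_{i_j},B_{i_j})$ that covers it and put $L_j =
  L_{j-1} \cap B_{i_j}$.  The sets decrease strictly, so we obtain
  (iii).

  Finally assume (iii), and let $p$ and $q$ agree on $\cP$.  They
  agree trivially on $(V,L_0)$.  The pairs $(V,L_{j-1})$ and
  $(M_{i_j},B_{i_j})$ form a loop with base $L_j$, so by Theorem
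  \ref{thm:loop} and induction they agree on $(V,L_j)$ for all $j$.
  The case $j = k$ says that $p = q$.
\end{proof}

The proof shows that the $2^{|V|}-1$ conditions in (ii) can be checked
greedily, in at most $|V|$ steps.  It also shows that a collection
which determines the joint distribution contains at most $|V|$ members
that already do so.

\begin{exm}
  For the list (\ref{eqn:first}) the sets $L_j$ are $123$, $23$, $3$
  and $\emptyset$, so the joint distribution is determined.  If we
  replace $p_{2|3}$ by $p_{2|1}$ then nothing covers $23$, and
  uniqueness fails.
\end{exm}

\begin{cor}
  On a finite table, and for weights $w_i > 0$, the expected composite
  log-likelihood $q \mapsto E_p \sum_i w_i \log q_{M_i|B_i}$ has $p$
  as its only maximizer, for every $p$, if and only if $\cP$ covers
  every non-empty subset of $V$.
\end{cor}

\begin{proof}
  The difference between the values at $p$ and at $q$ is a positive
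  combination of conditional Kullback--Leibler divergences.  It
  vanishes exactly when $p$ and $q$ agree on $\cP$.
\end{proof}

\section{A Complete Algorithm} \label{sec:complete}

Theorem \ref{thm:joint} needed only loops of length two.  Other
targets require longer loops, and one loop may become available only
after another has been used.

\begin{exm}
  The list (\ref{eqn:second}) is shown on the left below.
  \begin{align*}
  \begin{array}{r|l}
  M_i & B_i \\ \hline
  123 & 23 \\ 123 & 13 \\ 14 & 1 \\ 34 & 4
  \end{array}
  \qquad \longrightarrow \qquad
  \begin{array}{r|l}
  M_i & C_i \\ \hline
  123 & 3 \\ 123 & 3 \\ 14 & 1 \\ 34 & 4
  \end{array}
  \qquad \longrightarrow \qquad
  \begin{array}{r|l}
  M_i & C_i \\ \hline
  123 & \emptyset \\ 123 & \emptyset \\ 14 & \emptyset \\ 34 & \emptyset
  \end{array}
  \end{align*}
  At first no loop joins the upper two rows to the lower two.  The
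  upper two form a loop with base $3$, which gives the middle table.
  Now $(123,3)$, $(14,1)$ and $(34,4)$ form a loop with empty base, so
  $p_{123}$, $p_{14}$ and $p_{34}$ are determined.
\end{exm}

In general we add the target margin as an extra row, conditioned on
all of its own variables, and use loops until nothing changes.

\begin{dfn} \label{dfn:reduce}
  The \emph{reduction} of $\cP$ for the margin $M_0$ is the following
  procedure.  Set $C_0 = M_0$, and $C_i = B_i$ for $i = 1, \ldots, m$.
  Consider the directed graph on $\{0,1,\ldots,m\}$ in which
  \[
  i \rightarrow j \quad \text{if and only if} \quad C_j \subseteq M_i.
  \]
  While there is a directed cycle along which the sets $C_i$ are not
  all equal, replace each of them by their intersection and update the
  graph.  The \emph{output} is the final set $C_0$.
\end{dfn}

Every step decreases $\sum_i |C_i|$, so there are at most $(m+1)|V|$
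steps.  A suitable cycle exists if and only if some strongly connected
component contains an edge $i \rightarrow j$ with $C_i \neq C_j$.  The
reduction therefore takes time polynomial in $m$ and $|V|$, whatever
the state spaces.

\begin{thm} \label{thm:main}
  Let $B_0 \subseteq M_0$, and let $C_0$ be the output of the
  reduction of $\cP$ for $M_0$.
  \begin{enumerate}
  \item[(i)] If $C_0 \subseteq B_0$, then $\cP$ determines $(M_0,B_0)$
    on all state spaces.
  \item[(ii)] If $C_0 \nsubseteq B_0$, then $\cP$ does not determine
    $(M_0,B_0)$ on any state spaces for which each variable has at
    least $2^{m+1}$ levels.
  \end{enumerate}
\end{thm}

In particular the output does not depend on the order in which the
cycles are used, and it is the smallest $B_0$ for which $p_{M_0|B_0}$
is always determined.

\begin{proof}
  For (i), let $p$ and $q$ agree on $\cP$.  At the start they agree on
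  every $(M_i,C_i)$, trivially so for $i = 0$.  The pairs along a
  directed cycle form a loop, so by Theorem \ref{thm:loop} this
  remains true after each step.  At the end $q_{M_0}/p_{M_0}$ is
  therefore a function of $x_{C_0}$, and hence of $x_{B_0}$.

  For (ii), let $C_0, \ldots, C_m$ be the final sets.  These are
  constant on each strongly connected component of the final graph.
  Conversely, if $C_i = C_j$ then $i \rightarrow j \rightarrow i$.  So
  the distinct final sets correspond one-to-one to the components.
  The edges between components form no cycle, so we can list the
  distinct non-empty final sets as $D_1, \ldots, D_s$ in such a way
  that
  \begin{align}
  C_i = D_k \ \text{ and } \ D_l \subseteq M_i \qquad \Longrightarrow \qquad l \leq k.
  \label{eqn:order}
  \end{align}
  Here $s \leq m+1$, and $s \geq 1$ because $C_0 \neq \emptyset$.  If
  $C_i = \emptyset$ then every vertex has an edge into $i$; thus $i
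  \rightarrow j$ forces $C_j = \emptyset$, and $M_i$ contains none of
  the $D_l$.

  Split each $\X_v$ into $2^s$ sets of positive measure, and replace
  $\mu_v$ by an equivalent measure under which they are equally
  likely.  Labelling these sets by vectors of signs gives functions
  $\xi_{v,1}, \ldots, \xi_{v,s}$ of $x_v$, and under $\mu$ all the
  $\xi_{v,k}$ are independent and uniform on $\{-1,1\}$.  Define
  \begin{align}
  z_k = \prod_{v \in D_k} \xi_{v,k}, \qquad
  p = \prod_{k=1}^{s-1} \left(1 + \frac{z_k z_{k+1}}{2}\right), \qquad
  q = \left(1 + \frac{z_s}{2}\right) p. \label{eqn:pq}
  \end{align}
  Under $\mu$ the $z_k$ are independent uniform signs.  Hence $p$ is a
  positive density, under which they form a Markov chain with
  $E_p z_k = 0$ and $E_p(z_{k+1} \,|\, z_1, \ldots, z_k) = z_k/2$.  It
  follows that $q$ is also a positive density.

  Fix $S \subseteq V$, and let $K = \{k : D_k \subseteq S\}$.  If $k
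  \in K$ then $z_k$ is a function of $x_S$.  If $k \notin K$ then
  $z_k$ has a factor $\xi_{v,k}$ with $v \notin S$, and this factor
  appears in no other $z_l$.  Under $\mu$ and given $X_S$, the $z_k$
  with $k \notin K$ are thus still independent and uniform.  So $p_S$
  and $q_S$ are obtained from (\ref{eqn:pq}) by averaging over these
  signs, and the Markov property gives
  \begin{align}
  \frac{q_S}{p_S} = 1 + \frac{1}{2} E_p(z_s \,|\, z_l, \, l \in K) =
  \begin{cases}
  1 + 2^{k-s-1} z_k & \text{if } k = \max K, \\
  1 & \text{if } K = \emptyset.
  \end{cases} \label{eqn:ratio}
  \end{align}

  Now take $S = M_i$.  If $C_i = \emptyset$ then $K = \emptyset$, and
  if $C_i = D_k$ then $\max K = k$ by (\ref{eqn:order}).  In either
  case $q_{M_i}/p_{M_i}$ is a function of $x_{C_i}$.  For $i \geq 1$
  we have $C_i \subseteq B_i$, so $p$ and $q$ agree on $\cP$.  For $i
  = 0$, the ratio (\ref{eqn:ratio}) is $1 + c z_k$, where $c > 0$ and
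  $D_k = C_0$.  This changes with the sign $\xi_{v,k}$ for any $v \in
  C_0 \setminus B_0$, so it is not a function of $x_{B_0}$.  By Lemma
  \ref{lem:agree}, $p$ and $q$ do not agree on $(M_0,B_0)$.
\end{proof}

\begin{rmk}
  Hiding a sign in a product, so that only supersets of $D_k$ can see
  it, is the secret sharing scheme of \citet{ito:87}.  Linking the
  hidden signs in a Markov chain ensures that, in each margin, the
  last visible sign carries all the information that distinguishes $q$
  from $p$.
\end{rmk}

Deciding implication between conditional independences is impossible
in general \citep{li:23, kuhne:22}.  For positive distributions,
Theorem \ref{thm:main} gives a polynomial time test when all the
statements concern the same response $Y$.

\begin{cor}
  The statements $Y \indep X_{M_i \setminus B_i} \,|\, X_{B_i}$, $i =
  1, \ldots, m$, imply $Y \indep X_{M_0 \setminus B_0} \,|\, X_{B_0}$
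  for all positive distributions on finite tables if and only if $C_0
  \subseteq B_0$.
\end{cor}

\begin{proof}
  Each statement says that the distributions of $X_V$ given $Y = y$
  all agree on the corresponding pair, so sufficiency follows from
  (i).  For necessity, let a binary $Y$ choose between the
  distributions $p$ and $q$ in (\ref{eqn:pq}).
\end{proof}

\begin{rmk}
  Loops of every length are needed.  For $n \geq 3$ the ring $p_{2|1},
  p_{3|2}, \ldots, p_{1|n}$ determines $p_1$.  If any member is
  removed, then the reduction shows that the rest determine no
  non-trivial target other than themselves.  So no set of rules with a
  bounded number of premises can be complete; this is the phenomenon
  found by \citet{sagiv:82} and \citet{studeny:92}.
\end{rmk}

\subsection{Small Tables and Zeros}

Theorem \ref{thm:joint} holds for any number of levels, but some lower
bound is essential in Theorem \ref{thm:main}(ii).

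\begin{exm} \label{exm:binary}
  Take the target $p_{13}$ and the list
  \[
  p_{13|24}, \qquad p_{1|23}, \qquad p_{12}, \qquad p_{14}, \qquad p_3.
  \]
  The reduction stops at once with $C_0 = 13$.  The sets $D_1, D_2,
  D_3$ are $13$, $23$ and $24$, so (\ref{eqn:pq}) is a counterexample
  in which $X_2$ and $X_3$ need four levels and the others two.

  Suppose instead that all four variables take values in $\{-1,1\}$,
  and let $\delta = q - p$ for two distributions that agree on the
  list.  Then $\delta_{12}$, $\delta_{14}$ and $\delta_3$ vanish, so
  $\delta_{24} = a x_2 x_4$ and $\delta_{23} = b x_2 x_3$ for some
  constants $a$ and $b$.  We also have
  \[
  \delta = \delta_{24} \, p_{13|24}, \qquad \delta_{123} = \delta_{23} \, p_{1|23},
  \]
  so $\delta_{13} = 0$ if either constant is zero.  If $a \neq 0$,
  then $\delta_{12} = \delta_{14} = 0$ forces $p_{1|24}$ to depend on
  neither $x_4$ nor $x_2$, and hence $p_{1|2} = p_1$.  If also $b \neq
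  0$, then $\delta_{12} = 0$ forces $p_{1|23} = p_{1|2} = p_1$, and so
  $\delta_{13} = p_1 \delta_3 = 0$.  For binary variables, therefore,
  the target is determined.
\end{exm}

If zero probabilities are allowed then the chain in Proposition
\ref{prop:chain} may be reducible, and the criterion is different.  In
this setting we say that $p$ and $q$ agree on $(M,B)$ if their
conditionals coincide wherever both are defined; that is, if $p_M q_B
= q_M p_B$.  The following analogue of the result of \citet{sagiv:82}
is proved in the appendix.

\begin{prop} \label{prop:zeros}
  Let $\cD$ be the smallest family of sets that contains $B_0$, is
  closed under taking subsets, and contains $M_i$ whenever it contains
  $B_i$ $(i \geq 1)$.  Then $\cP$ determines $(M_0,B_0)$ among all
  distributions on all finite tables, positive or not, if and only if
  $M_0 \in \cD$.
\end{prop}

\section{Recovering the Target} \label{sec:recover}

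Each step of the reduction corresponds to a Markov chain, so on finite
tables the proof of Theorem \ref{thm:main}(i) is constructive.  We use
two facts about an irreducible chain with finitely many states.  By
the Markov chain tree theorem, the stationary probability of a state
is proportional to a sum of products of transition probabilities, one
product for each spanning tree directed towards that state
\citep{anantharam:89}.  There is also a randomized stopping rule which
uses only the state space and the observed path, and which halts
almost surely at a state having exactly the stationary distribution
\citep{lovasz:95}.

\begin{thm} \label{thm:recover}
  Suppose that $C_0 \subseteq B_0$, and fix a finite table.
  \begin{enumerate}
  \item[(i)] There is a formula for $p_{M_0|B_0}$ in terms of the
    probabilities $p_{M_i|B_i}$, $i \geq 1$, that is valid for all $p$
    and uses only addition, multiplication and division.
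  \item[(ii)] There is an algorithm that halts almost surely with an
    exact draw from $p_{M_0|B_0}(\cdot \,|\, x_{B_0})$, and has access
    to $p$ only through independent draws from the conditionals in
    $\cP$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We show by induction that, at each stage of the reduction, every
  $p_{M_i|C_i}$ has such a formula and such a sampler.  This is clear
  at the start.  Consider a step that uses a loop with base $C$, and
  number the loop so that the pair being updated is $(M_1,C_1)$.

  The transition probabilities of a sweep are sums of products of
  quantities already found.  Proposition \ref{prop:chain} and the tree
  theorem give a formula for $p_{C_1|C}$, and hence for $p_{M_1|C}$.
  Likewise the existing samplers can simulate the sweeps, the stopping
  rule returns an exact draw from $p_{C_1|C}$, and one further draw
  from $p_{M_1|C_1}$ extends it to $M_1$.

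  At the end we obtain $p_{M_0|B_0}$ from $p_{M_0|C_0}$ by
  conditioning, which is a division in (i) and a rejection step in
  (ii).
\end{proof}

\begin{rmk}
  The formula in (i) is defined and smooth for arbitrary positive
  conditional tables, whether or not they come from a joint
  distribution.  If $\cP$ satisfies Theorem \ref{thm:joint}, then
  applying the formula for $(V,\emptyset)$ to such tables always
  yields a positive distribution.  The tables are compatible with some
  positive joint distribution if and only if this candidate reproduces
  them.
\end{rmk}

On general spaces we cannot expect a finite formula, but the
dependence on the given conditionals is still Lipschitz.  The proof of
the next result is in the appendix.

\begin{thm} \label{thm:stable}
  Suppose that $C_0 \subseteq B_0$ and that $\kappa^{-1} \leq p, q
  \leq \kappa$.  Then
  \[
  \|p_{M_0|B_0} - q_{M_0|B_0}\|_{L^2(\mu)} \leq
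  c \max_{1 \leq i \leq m} \|p_{M_i|B_i} - q_{M_i|B_i}\|_{L^2(\mu)},
  \]
  where $c = \kappa^9 \{2\kappa(m+1)^2\}^{(m+1)|V|}$.
\end{thm}

The constant is crude, but it does not involve the state spaces.
Hence if a density $q$ obeying these bounds is fitted so that its
conditionals in $\cP$ approach those of $p$ at some rate, then the
target is estimated at least at the same rate.

\section{Discussion} \label{sec:discuss}

Theorem \ref{thm:joint} describes exactly which collections of margins
and conditionals determine a positive joint distribution, on any state
spaces.  Theorem \ref{thm:main} does the same for every other target,
provided that the variables have enough levels; in particular it
applies to all continuous variables.  A single rule, the passage from
a loop to its base, together with ordinary conditioning, accounts for
every target that is determined.Two questions remain.  Example \ref{exm:binary} shows that small
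tables can force additional targets to be determined, and we do not
know whether the bound $2^{m+1}$ can be replaced by an absolute
constant.  Secondly, our results concern uniqueness for every
distribution.  As Example \ref{exm:generic} shows, a collection that
fails our test may still identify almost every distribution on a given
table.  Characterizing this weaker property would require a criterion
that involves the numbers of levels as well as the sets in $\cP$.

\appendix

\section{Technical Proofs}

\subsection{Proof of Proposition \ref{prop:zeros}}

Define $g_S$ wherever $r_S > 0$.  It is still true that $g_B = E_r(g_M
\,|\, X_B)$, so (\ref{eqn:pyth}) holds, and $p$ and $q$ agree on
$(M,B)$ if and only if $g_M = g_B$ almost surely under $r$.

Suppose that $p$ and $q$ agree on $\cP$.  The family of sets $S$ with
$\|g_S\| \leq \|g_{B_0}\|$ has the three properties that define $\cD$,
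and so contains $\cD$.  If $M_0 \in \cD$, then (\ref{eqn:pyth}) gives
$g_{M_0} = g_{B_0}$, as required.

Now suppose that $M_0 \notin \cD$.  For each $S \subseteq V$ with $S
\notin \cD$, and each $v \in S$, include a sign $\xi_{v,S}$ among the
coordinates of $X_v$; note that these sets $S$ are non-empty.  Let $p$
be uniform subject to $\prod_{v \in S} \xi_{v,S} = 1$ for all such
$S$, and let $q$ be uniform subject to all these products being $-1$.
If $T \in \cD$ then $T$ contains no such $S$, so $p_T$ and $q_T$ are
both uniform.  If $T \notin \cD$ then $p_T$ and $q_T$ have disjoint
supports.

Take $i \geq 1$.  If $B_i \in \cD$ then $M_i \in \cD$, and so $p_{M_i}
= q_{M_i}$.  Otherwise $p_{M_i} q_{B_i}$ and $q_{M_i} p_{B_i}$ are
both zero.  Hence $p$ and $q$ agree on $\cP$.  They do not agree on
$(M_0,B_0)$, because $p_{B_0} = q_{B_0} > 0$ while $p_{M_0} \neq
q_{M_0}$. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

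Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, and $e(M,B) = \|g_M
- g_B\|$.  We first need a quantitative form of Theorem
\ref{thm:loop}.

\begin{lem} \label{lem:step}
  Let $\kappa^{-1} \leq p, q \leq \kappa$, and let $(M_1,C_1), \ldots,
  (M_k,C_k)$ be a loop with base $C$.  If $e(M_j,C_j) \leq
  \varepsilon$ for all $j$, then $e(M_j,C) \leq 2 \kappa k^2
  \varepsilon$ for all $j$.
\end{lem}

\begin{proof}
  By (\ref{eqn:around}) and the Cauchy--Schwarz inequality, $\sum_j
  \|g_{M_j} - g_{C_{j+1}}\| \leq k \varepsilon$.  The closed path
  $g_{C_1}, g_{M_1}, g_{C_2}, \ldots, g_{M_k}, g_{C_1}$ therefore has
  length at most $2k\varepsilon$.  Fixing $j$ and writing $f =
  g_{M_j}$, we get $\|f - g_{C_l}\| \leq 2k\varepsilon$ for every $l$.

  The norms $\|\cdot\|$ and $\|\cdot\|_\mu$ differ by a factor of at
  most $\sqrt{\kappa}$.  Since
  \[
  I - \Pi_C = \sum_{l=1}^k \Pi_{C_1} \cdots \Pi_{C_{l-1}} (I - \Pi_{C_l}),
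  \]
  and $\Pi_{C_l} f$ is the function of $x_{C_l}$ nearest to $f$ in
  $L^2(\mu)$, we have
  \[
  \|f - \Pi_C f\|_\mu \leq \sum_{l=1}^k \|f - \Pi_{C_l} f\|_\mu
  \leq \sum_{l=1}^k \|f - g_{C_l}\|_\mu \leq 2 \sqrt{\kappa} \, k^2 \varepsilon.
  \]
  Finally $g_C$ is the function of $x_C$ nearest to $f$ in $L^2(r)$,
  so $e(M_j,C) \leq \|f - \Pi_C f\| \leq 2 \kappa k^2 \varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
  Every marginal density of $p$ or $q$ lies between $\kappa^{-1}$ and
  $\kappa$, so the fraction in (\ref{eqn:diff}) lies between
  $\kappa^{-4}/4$ and $\kappa^4/4$.  Hence, for any pair $(M,B)$,
  \begin{align}
  \tfrac{1}{4} \kappa^{-9/2} \|p_{M|B} - q_{M|B}\|_\mu \leq e(M,B)
  \leq \tfrac{1}{4} \kappa^{9/2} \|p_{M|B} - q_{M|B}\|_\mu. \label{eqn:equiv}
  \end{align}
  At the start of the reduction $e(M_0,C_0) = 0$.  By Lemma
  \ref{lem:step}, each of the at most $(m+1)|V|$ steps multiplies
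  $\max_i e(M_i,C_i)$ by no more than $2\kappa(m+1)^2$.  At the end
  $C_0 \subseteq B_0$, so $e(M_0,B_0) \leq e(M_0,C_0)$ by
  (\ref{eqn:pyth}).  Applying (\ref{eqn:equiv}) to the target and to
  the pairs in $\cP$ gives the stated constant.
\end{proof}

\end{document}
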